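\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Deriv}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}

\begin{document}
\title[Expansion in arbitrary conformal metrics]{Hyperbolic entire functions and expansion in arbitrary conformal metrics}
\author{Claude}
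\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 30D20, 37F15}

\begin{abstract}
Rempe-Gillen and Sixsmith proved that a transcendental entire function is hyperbolic if it uniformly expands a conformal metric that is defined near the Julia set and near infinity, and is complete at infinity. We show that completeness is superfluous, and that it is enough for the metric not to be contracted. We also show that a function outside the Eremenko-Lyubich class $\B$ cannot expand any conformal metric near infinity, however fast its density decays.

We then assume expansion on the Julia set only, again in an arbitrary metric, and prove that every singular value is a limit of singular values in the Fatou set. It follows that an entire function is hyperbolic precisely when it is expanding on its Julia set and its singular values in the Fatou set form a compact set. An explicit function of finite order in $\B$ shows that compactness cannot be relaxed to boundedness, and settles questions of Mayer and Urba\'nski and of Zheng. Finally, we determine which entire functions are expanding on a backward invariant neighbourhood of the Julia set.
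\end{abstract}
\maketitle

\section{Introduction}

The theory of hyperbolic rational maps rests on the fact that they can be recognised in two ways. A rational map expands some conformal metric on its Julia set if and only if its postcritical set lies in the Fatou set \cite[Section~9.7]{beardon}. Nothing needs to be assumed about the metric, since all metrics on a compact set are comparable. The Julia set of a transcendental entire function is unbounded, and a metric on it may degenerate at infinity arbitrarily fast. The purpose of this article is to show that, nonetheless, no assumption on the metric is needed in this setting either.

Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$. We write $S(f)$ for the set of \emph{singular values}, which is the closure in $\C$ of the set of critical and asymptotic values, and
\[ P(f):=\overline{\bigcup_{n\geq0}f^n(S(f))} \]
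for the \emph{postsingular set}. The function belongs to the \emph{Eremenko-Lyubich class} $\B$ if $S(f)$ is bounded, and is \emph{hyperbolic} if $P(f)$ is a compact subset of $F(f)$.

A \emph{conformal metric} on a set $E\subset\C$ is given by a continuous density $\rho\colon E\to(0,\infty)$. We put
\[ \|\Deriv f(z)\|_\rho:=|f'(z)|\,\frac{\rho(f(z))}{\rho(z)}
 \qquad\text{and}\qquad
 \lambda(\rho):=\inf_{z\in E\cap f^{-1}(E)}\|\Deriv f(z)\|_\rho . \]
Rempe-Gillen and Sixsmith \cite{RGS} introduced the following notion.

\begin{defn}[Expanding functions]\label{defn:expanding}
The function $f$ is \emph{expanding} if some domain $W\supset J(f)$ carries a conformal metric $\rho$ such that
\begin{enumerate}[(1)]
\item $\C\setminus W$ is bounded;\label{item:nbhd}
\item $\lambda(\rho)>1$;\label{item:exp}
\item $\rho$ is complete at infinity: $\dist_\rho(z,w)\to\infty$ as $w\to\infty$, for each $z\in W$.\label{item:complete}
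\end{enumerate}
\end{defn}

Hyperbolic functions are expanding by \cite[Lemma~5.1]{rigidity}; see also the earlier work of Rippon and Stallard \cite{RS}. The main result of \cite{RGS} is the converse.

\begin{thmA}[{\cite[Theorems 1.2 and 1.3]{RGS}}]
A transcendental entire function is expanding if and only if it is hyperbolic. In particular, expanding functions belong to $\B$.
\end{thmA}

The proof of Theorem~A depends on condition~\ref{item:complete}, which ensures that asymptotic curves have infinite length. Our first result removes this condition, and weakens~\ref{item:exp} as well.

\begin{thm}[Completeness is superfluous]\label{thm:nocompleteness}
Let $f$ be a transcendental entire (or meromorphic) function, and let $W\supset J(f)$ be an open set with bounded complement. If $W$ carries a conformal metric $\rho$ with $\lambda(\rho)\geq1$, then $f$ is hyperbolic. If $f$ is entire, then every such metric is complete at infinity.
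\end{thm}

One would like to dispense with condition~\ref{item:nbhd} too, and to assume, as for rational maps, only expansion on the Julia set itself. The metric then gives no direct control along asymptotic curves, which need not meet $J(f)$. Our main theorem shows that the singular values are still severely restricted.

\begin{thm}[Expansion on the Julia set]\label{thm:julia}
Let $f$ be a transcendental entire function, and suppose that $J(f)$ carries a conformal metric $\rho$ with $\lambda(\rho)>0$. Then
\[ S(f)=\overline{S(f)\cap F(f)}. \]
\end{thm}

This leads to the following strengthening of Theorem~A. A set $W$ is called \emph{backward invariant} if $f^{-1}(W)\subset W$.

\begin{thm}[Characterisations of hyperbolicity]\label{thm:equivalence}
For a transcendental entire function $f$, the following are equivalent.
\begin{enumerate}[(a)]
\item $f$ is hyperbolic.\label{item:hyp}
\item Some open neighbourhood of $J(f)$ with bounded complement carries a conformal metric with $\lambda(\rho)\geq1$.\label{item:weak}
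\item $S(f)\cap F(f)$ is compact, and $J(f)$ carries a conformal metric with $\|\Deriv f(z)\|_\rho>1$ for all $z\in J(f)$.\label{item:onJ}
\item $S(f)\cap F(f)$ is bounded, and some backward invariant open neighbourhood of $J(f)$ carries a conformal metric with $\lambda(\rho)>0$.\label{item:back}
\end{enumerate}
\end{thm}

In particular, the criterion for rational maps holds without any change for entire functions with finitely many singular values.

The hypotheses in~\ref{item:weak} and~\ref{item:onJ} are sharp. The map $e^z-1$ has a parabolic fixed point, and its Fatou set contains the left half-plane. Its derivative has modulus at least $1$ on the Julia set, and the Euclidean metric on $\{|z+1|>1-\eps\}$ has $\lambda(\rho)=1-\eps$. Fatou's function $z+1+e^{-z}$ shows that ``compact'' cannot be replaced by ``closed'' in~\ref{item:onJ}; see \cite[Appendix~B]{RGS}. It is less clear whether it can be replaced by ``bounded'', that is, whether expansion on the Julia set implies hyperbolicity within the class $\B$. The answer is negative, and so the closure in Theorem~\ref{thm:julia} cannot be omitted.

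\begin{thm}[Expansion with a singular value in the Julia set]\label{thm:example}
There is an entire function $f\in\B$ of finite order that has a repelling fixed point in $S(f)$, and satisfies
\[ |f'(z)|\geq4\qquad\text{and}\qquad |f'(z)|\,\frac{1+|z|}{1+|f(z)|}\geq4\qquad\text{for all }z\in J(f). \]
\end{thm}

Mayer and Urba\'nski \cite[Section~4.1]{MU} noted that neither implication was known between Euclidean expansion on $J(f)$ and the condition $\dist(P(f),J(f))>0$. A meromorphic function with the second property but not the first is given in \cite[Section~3.2]{MUsurvey}. Theorem~\ref{thm:example} disproves the other implication. It also answers a question of Zheng \cite{zheng} about the spherical metric; see Remark~\ref{rmk:zheng}.

\subsection*{Expansion near infinity}
If $f\in\B$, then
\begin{equation}\label{eqn:EL}
 \left|\frac{zf'(z)}{f(z)}\right|\to\infty\qquad\text{as } f(z)\to\infty;
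\end{equation}
see \cite[Lemma~1]{EL}, and \cite[Lemma~2.2]{RS} for meromorphic functions. In other words, $f$ expands the cylindrical metric $|dz|/|z|$ near infinity. Sixsmith \cite{sixsmith} proved that this characterises the class $\B$. In \cite{RGS}, the cylindrical metric was replaced by any metric that is complete at infinity, and metrics with polynomially decaying density were treated by means of the following result, which we shall use.

\begin{thmB}[{\cite[Theorem 1.5]{RGS}}]
If $f$ is transcendental entire or meromorphic, and the open set $U$ meets $S(f)$, then $\inf_{z\in f^{-1}(U)}(1+|z|^\tau)|f'(z)|=0$ for every $\tau>0$.
\end{thmB}

As observed in \cite{RGS}, no statement of this kind holds for arbitrary weights, since $1/|f'|$ may itself be used as a weight. However, when the \emph{same} metric is used in the domain and in the range, all restrictions disappear.

\begin{thm}[Class $\B$ and arbitrary metrics]\label{thm:classB}
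A transcendental entire (or meromorphic) function has a bounded set of singular values if and only if some punctured neighbourhood of infinity carries a conformal metric with $\lambda(\rho)>0$.
\end{thm}

\subsection*{Expansion on backward invariant sets}
The non-hyperbolic examples in \cite[Appendix~B]{RGS} are uniformly expanding on backward invariant neighbourhoods of their Julia sets. We can identify all functions with this property. For $W\subset\C$, let $\Lambda(W)$ be the infimum of $|(f^p)'(z)|^{1/p}$ over all repelling periodic points $z\in W$, where $p$ is the period of $z$.

\begin{thm}[Backward invariant sets]\label{thm:backward}
Let $f$ be a transcendental entire function, and let $W$ be a backward invariant open set that meets $J(f)$. Then $W$ carries a conformal metric with $\lambda(\rho)>0$ if and only if $W\cap P(f)=\emptyset$. If this holds, and every component of $W$ meets $J(f)$, then $\sup_\rho\lambda(\rho)=\Lambda(W)$.

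In particular, some backward invariant open neighbourhood of $J(f)$ carries a conformal metric with $\lambda(\rho)>1$ if and only if $P(f)\subset F(f)$ and $\Lambda(\C)>1$.
\end{thm}

\subsection*{Ideas of the proofs}
We play two estimates against each other. The first says that a metric with $\lambda(\rho)>0$ cannot decay rapidly at all scales: $\rho(z)\geq c|z|^{-2}$ on a sequence of annuli tending to infinity. We obtain this by pushing the metric forward along the chain of annuli that Eremenko \cite{eremenko} constructed, using Wiman-Valiron theory, to produce escaping points.

These annuli are very sparse, so the second estimate must provide points of small derivative in \emph{every} large annulus. Following Bergweiler and Eremenko \cite{BE}, we apply potential theory to $\log|1/f'|$ on the preimage of a disc without critical values. We add a term of the kind used in Ahlfors' version of the Schwarz lemma, and thereby obtain a subharmonic function in the whole plane. For Theorem~\ref{thm:julia}, the points must moreover lie in $J(f)$. If there were no such points, the distortion theorem would force the subharmonic function to blow up at a finite radius. This step is inspired by the theorem of Bergweiler, Rippon and Stallard \cite{BRS} that a direct tract contains large discs around points of maximum modulus. It uses simple connectivity of Fatou components, and we do not know whether Theorem~\ref{thm:julia} extends to meromorphic functions.

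\subsection*{Structure of the article}
The two estimates are established in Sections~\ref{sec:singular} and~\ref{sec:lower}. In Section~\ref{sec:main} we deduce Theorems~\ref{thm:nocompleteness}, \ref{thm:julia}, \ref{thm:equivalence} and~\ref{thm:classB}. Theorem~\ref{thm:backward} is proved in Section~\ref{sec:backward}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\subsection*{Basic background and notation}
We write $\D$ for the unit disc, $B(z,r)$ for the open disc of radius $r$ about $z$, $M(r,f)$ for the maximum modulus, and
\[ A(r):=\{z\in\C\colon r\leq|z|\leq2r\}. \]
For meromorphic $f$, the sets $J(f)$, $S(f)$ and $P(f)$ are taken in $\C$. Poles belong to $J(f)$, and orbits are followed for as long as they are finite. The map $f$ is a covering over $\C\setminus S(f)$.

We refer to \cite{survey} for the basic theory of iteration, and recall three facts about transcendental entire functions.
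\begin{itemize}
\item At most one point has a finite backward orbit, and such an \emph{exceptional} point belongs to $S(f)$. If an open set $\Delta$ meets $J(f)$, and a compact set $K$ contains no exceptional point, then $K\subset f^n(\Delta)$ for all large $n$. This is the \emph{blowing-up property}.
\item If $f$ has a finite asymptotic value, then all components of $F(f)$ are simply connected \cite{baker}.
\item The set $P(f)$ has at least two points. Indeed, $S(f)\neq\emptyset$, and if $S(f)=\{s\}$, then $f(z)=s+e^{az+b}$ and $f(s)\neq s$.
\end{itemize}

\section{Singular values and small derivatives}\label{sec:singular}

\begin{prop}[Small derivatives in every annulus]\label{prop:small}
Let $f$ be a transcendental entire or meromorphic function, and let $U\subset\C$ be an open set that meets $S(f)$ but contains no critical value. Let $\eps>0$. Then, for all sufficiently large $r$, there is $z\in A(r)$ such that
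\[ f(z)\in U\qquad\text{and}\qquad|z|^2|f'(z)|<\eps. \]
If $f$ is entire and $U\cap S(f)\subset J(f)$, then $z$ can be chosen in $J(f)$.
\end{prop}

\begin{proof}
Choose $s\in S(f)$ and a disc $D=B(s,\delta)$ with $\overline D\subset U$. Put $g:=(f-s)/\delta$ and $V:=g^{-1}(\D)$. Then $g'$ has no zeros in $\overline V$. For $z\in V$ with $|z|\geq1$, define
\[ v(z):=\log\frac{1-|g(z)|^2}{C|z|^2|g'(z)|}+\frac1{|z|^2}-1, \]
where $C\geq\max(1,\delta/\eps)$ is so large that $v\leq-1$ on $V\cap\partial\D$. Let $u:=\max(v,0)$ where $v$ is defined, and $u:=0$ elsewhere. Since $v\to-\infty$ at finite boundary points of $V$, the function $u$ is continuous in $\C$. Wherever $u>0$, we have
\begin{equation}\label{eqn:upos}
 \frac{|g'(z)|}{1-|g(z)|^2}<\frac1{C|z|^2},
\end{equation}
and therefore
\[ \Delta u=-\frac{4|g'|^2}{(1-|g|^2)^2}+\frac4{|z|^4}\geq0. \]
So $u$ is subharmonic in $\C$. By~\eqref{eqn:upos}, any point with $u(z)>0$ satisfies $f(z)\in U$ and $|z|^2|f'(z)|<\eps$.

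The function $m(t):=\max_{|z|=t}u(z)$ is non-decreasing, and convex in $\log t$. Let $b(t)$ be its left derivative, so that $tb(t)$ is non-decreasing. By Theorem~B, for every $\tau>0$ there are points $z_k$ with $|g(z_k)|<1/2$ and $(1+|z_k|^\tau)|g'(z_k)|\to0$. They tend to infinity because $g'\neq0$ on $\overline V$. Hence $\limsup_{t\to\infty} m(t)/\log t=\infty$, and so
\begin{equation}\label{eqn:growth}
 m(t)\to\infty\quad\text{and}\quad tb(t)\to\infty\qquad\text{as }t\to\infty.
\end{equation}
This proves the first assertion.

Now let $f$ be entire, with $U\cap S(f)\subset J(f)$. As $U$ contains a singular value but no critical value, it contains an asymptotic value. Hence the components of $F(f)$, and thus those of $D\cap F(f)$, are simply connected. The latter contain no singular values. It follows that each component of
\[ G:=V\cap F(f)=f^{-1}(D\cap F(f)) \]
is simply connected, and that $f$ is injective on it.

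Let $r$ be large, and suppose for a contradiction that $u=0$ on $J(f)\cap A(r)$. Then $u=0$ on $A(r)\setminus G$.

\begin{claim}
There is an absolute constant $\theta\in(0,1)$ such that
\[ m(t)\leq\theta\, m\bigl(t+8/b(t)\bigr) \]
whenever $[t-8/b(t),\,t+8/b(t)]\subset[r,2r]$.
\end{claim}

To see this, choose $z$ with $|z|=t$ and $u(z)=m(t)>0$. Then $z$ lies in a component $G_0$ of $G$; let $\ell:=\dist(z,\partial G_0)$. Since $g$ is injective on $B(z,\ell)$, Bieberbach's inequality gives $|g''(z)/g'(z)|\leq4/\ell$. The function $u$ is smooth near $z$, and $u(xz/t)\leq m(x)$ with equality for $x=t$. So its radial derivative at $z$ is at least $b(t)$. Using~\eqref{eqn:upos}, we obtain
\[ b(t)\leq\frac{2|g'(z)|}{1-|g(z)|^2}+\left|\frac{g''(z)}{g'(z)}\right|-\frac2t-\frac2{t^3}\leq\frac4\ell. \]
Thus $2\ell\leq8/b(t)$, and $B(z,2\ell)\subset A(r)$.

Let $H$ be the component of $G_0\cap B(z,2\ell)$ containing $z$. As $G_0$ is simply connected, its complement meets every circle about $z$ of radius at least $\ell$. By Beurling's projection theorem \cite[Section~III.9]{GM}, the harmonic measure of $\partial H\cap\partial B(z,2\ell)$ in $H$, seen from $z$, is at most the harmonic measure $\theta<1$ of the unit circle in $\D\setminus[1/2,1)$, seen from $0$. On this part of $\partial H$ we have $u\leq m(t+2\ell)$, and on the remainder $u=0$. The claim follows.

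By~\eqref{eqn:growth}, we may assume that $m(r)\geq32\theta/(1-\theta)$ and $b(3r/2)\geq32/r$. Put
\[ t_0:=3r/2\qquad\text{and}\qquad t_{k+1}:=t_k+8/b(t_k). \]
We show by induction that $b(t_k)\geq2^k\cdot32/r$. If this holds for all indices up to $k$, then $8/b(t_j)\leq2^{-j}r/4$ for $j\leq k$. So $t_{k+1}<2r$, and the claim applies to $t_k$. Since $tb(t)$ is non-decreasing, we have $b\leq2b(t_{k+1})$ on $[t_k,t_{k+1}]$. Hence
\[ 32\leq\frac{1-\theta}{\theta}\,m(t_k)\leq m(t_{k+1})-m(t_k)\leq\frac{16\,b(t_{k+1})}{b(t_k)}, \]
which completes the induction. Thus $b$ is unbounded on $[r,2r]$. This is impossible, since $b\leq2b(2r)$ on that interval.
\end{proof}

\section{Lower bounds for the metric}\label{sec:lower}

We use the following form of the Wiman-Valiron theorem; see \cite{hayman}, and compare \cite[p.~340]{eremenko}. Let $g$ be a transcendental entire function with central index $\nu=\nu(t)$, and choose $z_t$ with $|z_t|=t$ and $|g(z_t)|=M(t,g)$. Then, as $t\to\infty$ outside a set of finite logarithmic measure, we have $\nu\to\infty$, $\nu\leq(\log M(t,g))^2$, and
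\begin{equation}\label{eqn:WV}
 \frac{g(z_te^{\zeta/\nu})}{g(z_t)}\to e^\zeta\qquad\text{locally uniformly for }\zeta\in\C.
\end{equation}
Let $d$ denote distance in the cylindrical metric $|dz|/|z|$. Each annulus $A(r)$ has $d$-diameter less than $4$.

\begin{lem}[Covering annuli]\label{lem:annuli}
Let $f$ be a transcendental meromorphic function with at most finitely many poles. For every sufficiently large $r$, there is $r'\geq r^{10}$ such that any two points $w,\tilde w\in A(r')$ have respective preimages $z,\tilde z\in A(r)$ with
\[ |f'(z)|\leq|w|^{3/2}\qquad\text{and}\qquad d(z,\tilde z)\leq d(w,\tilde w)/2. \]
\end{lem}

\begin{proof}
Write $f=g/p$, with $g$ entire and $p$ a polynomial. Since $\nu\to\infty$, the relation~\eqref{eqn:WV} holds also for $f$, with the same $z_t$ and $\nu$. For large $r$, we can choose $t\in[5r/4,7r/4]$ outside the exceptional set. Put $r':=|f(z_t)|$. As $g$ is transcendental, for large $r$ we have
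\[ r'\geq M(t,g)^{1/2}\geq r^{10}\qquad\text{and}\qquad\nu\leq(2\log r')^2\leq\sqrt{r'}. \]

By~\eqref{eqn:WV}, a branch of $\log\bigl(f(z_te^{\zeta/\nu})/f(z_t)\bigr)$ converges locally uniformly to the identity. So, for large $r$, it has an inverse $h$ on $B(0,10)$ with $|h|\leq11$ and $1/2\leq|h'|\leq2$. The map $\psi(\xi):=z_te^{h(\xi)/\nu}$ takes $B(0,10)$ into $A(r)$, and $f(\psi(\xi))=f(z_t)e^\xi$.

Write $w=f(z_t)e^\xi$ and $\tilde w=f(z_t)e^{\tilde\xi}$, where $|\xi|<4$ and $|\xi-\tilde\xi|=d(w,\tilde w)<4$. Then $z:=\psi(\xi)$ and $\tilde z:=\psi(\tilde\xi)$ satisfy $d(z,\tilde z)\leq2d(w,\tilde w)/\nu$, and
\[ |f'(z)|=\frac{\nu|w|}{|z||h'(\xi)|}\leq\frac{2\nu|w|}{r}\leq|w|^{3/2}.\qedhere \]
\end{proof}

The next definition covers all the situations described in the introduction.

\begin{defn}[Admissible metrics]\label{defn:admissible}
A conformal metric $\rho$ on a set $E\subset\C$ is \emph{admissible} for $f$ if $\lambda(\rho)>0$ and there is $R>0$ such that
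\begin{enumerate}[(i)]
\item every $z\in f^{-1}(E)$ with $|z|\geq R$ belongs to $E$;\label{item:adm1}
\item every $z\in J(f)$ with $|z|\geq R$ has a neighbourhood $N$ with $\inf_{E\cap N}\rho>0$.\label{item:adm2}
\end{enumerate}
\end{defn}

By continuity, \ref{item:adm2} holds for large $R$ whenever $J(f)\setminus E$ is bounded.

\begin{prop}[Admissible metrics cannot decay at all scales]\label{prop:lower}
Let $f$ be a transcendental entire or meromorphic function with a finite asymptotic value, and let $\rho$ be an admissible metric on $E$. Then there are $c>0$ and a sequence $r_n\to\infty$ such that
\begin{equation}\label{eqn:lower}
 |z|^2|f'(z)|\,\rho(f(z))\geq c\qquad\text{for all }z\in A(r_n)\cap f^{-1}(E).
\end{equation}
\end{prop}

\begin{proof}
By admissibility, there is $\lambda>0$ such that
\begin{equation}\label{eqn:step}
 z\in E\quad\text{and}\quad|f'(z)|\,\rho(f(z))\geq\lambda\rho(z)\qquad\text{whenever }|z|\geq R\text{ and }f(z)\in E.
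\end{equation}
So it suffices to bound $|w|^2\rho(w)$ away from zero on the sets $E\cap A(r_n)$.

Suppose first that $f$ has a pole $p$ with $|p|>R$. Every large $w\in E$ has a preimage $z$ close to $p$, and $|f'(z)|=O(|w|^2)$. Since $p\in J(f)$, the bound follows from~\eqref{eqn:step} and~\ref{item:adm2}.

Otherwise, $f$ has only finitely many poles. In this case $J(f)$ meets $A(r)$ for all large $r$. Indeed, if $A(s_j)\subset F(f)$ and $s_j\to\infty$, then the functions $f(s_jz)$ omit $J(f)$ on $\{1<|z|<2\}$, and so form a normal family. But on the circle $|z|=3/2$ their maximum modulus tends to infinity, while their minimum modulus is bounded because $f$ has a finite asymptotic value. This is a contradiction.

Fix a large $r_0\geq R$ with $\lambda r_0^3\geq4$, and define $r_{n+1}:=r_n'$ by Lemma~\ref{lem:annuli}. Given $w_n\in E\cap A(r_n)$, choose any $\tilde w_n\in J(f)\cap A(r_n)$. Repeated use of the lemma gives, for $k=n-1,\dots,0$, preimages
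\[ w_k\in E\cap A(r_k)\qquad\text{and}\qquad\tilde w_k\in J(f)\cap A(r_k) \]
of $w_{k+1}$ and $\tilde w_{k+1}$, such that $|f'(w_k)|\leq|w_{k+1}|^{3/2}$ and $d(w_0,\tilde w_0)\leq4\cdot2^{-n}$. By~\eqref{eqn:step},
\[ |w_{k+1}|^2\rho(w_{k+1})\geq\lambda|w_{k+1}|^{1/2}\rho(w_k)\geq\lambda r_k^5\rho(w_k)\geq|w_k|^2\rho(w_k). \]
Hence $|w_n|^2\rho(w_n)\geq r_0^2\rho(w_0)$. By~\ref{item:adm2}, the compact set $J(f)\cap A(r_0)$ has a neighbourhood $N$ with $\inf_{E\cap N}\rho>0$. If $n$ is large enough, independently of $w_n$, then $w_0\in N$. Discarding finitely many $r_n$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:nocompleteness}, \ref{thm:julia}, \ref{thm:equivalence} and~\ref{thm:classB}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:julia}]
If the conclusion fails, then there is a disc $U$ with
\[ \emptyset\neq U\cap S(f)\subset J(f). \]
Since $\lambda(\rho)>0$, the Julia set contains no critical point, and hence no critical value. So $U$ contains no critical value, and $f$ has a finite asymptotic value. The metric $\rho$ on $E=J(f)$ is admissible, and it is bounded above on $J(f)\cap\overline U$. By~\eqref{eqn:lower}, $|z|^2|f'(z)|$ is bounded away from zero on the sets $A(r_n)\cap J(f)\cap f^{-1}(U)$, uniformly in $n$. This contradicts the second assertion of Proposition~\ref{prop:small}.
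\end{proof}

For open sets, the same reasoning gives the following.

\begin{prop}[Singular values in the domain of the metric]\label{prop:open}
Let $f$ be a transcendental entire or meromorphic function, and let $\rho$ be a conformal metric on an open set $W$.
\begin{enumerate}[(a)]
\item If $\rho$ is admissible, then $S(f)\cap W$ is finite, and each of its points is the image of a critical point outside $W$.\label{item:finite}
\item If $f$ is entire, $W$ is backward invariant and meets $J(f)$, and $\lambda(\rho)>0$, then $W\cap P(f)=\emptyset$.\label{item:noP}
\end{enumerate}
\end{prop}

\begin{proof}
In~\ref{item:finite}, any critical point that is mapped into $W$ lies in the bounded set $f^{-1}(W)\setminus W$, so there are only finitely many such points. Suppose that $s\in S(f)\cap W$ is not the image of one of them. Let $U$ be a disc about $s$ that is compactly contained in $W$ and contains no critical value. Then $f$ has a finite asymptotic value, and $\rho$ is bounded above on $U$. So~\eqref{eqn:lower} contradicts the first assertion of Proposition~\ref{prop:small}.

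In~\ref{item:noP}, let $p$ be a point that is not exceptional. Then $p=f^n(q)$ for some $q\in W$ and $n\geq0$. Let $\Delta\subset W$ be a closed disc about $q$, so that $N:=f^n(\Delta)$ is a neighbourhood of $p$. If $z\in\Delta$ and $f^n(z)\in W$, then the intermediate points of the orbit lie in $W$, and $|(f^n)'(z)|\rho(f^n(z))\geq\lambda(\rho)^n\rho(z)$. Hence $\inf_{W\cap N}\rho>0$, and $\rho$ is admissible. By~\ref{item:finite} and backward invariance, $S(f)\subset\C\setminus W$. The latter set is closed and forward invariant, so it contains $P(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classB}]
A metric with $\lambda(\rho)>0$ on a punctured neighbourhood of infinity is admissible, so $S(f)$ is bounded by Proposition~\ref{prop:open}. The converse follows from~\eqref{eqn:EL}.
\end{proof}

The next fact is due to Rippon and Stallard \cite{RS}; we recall the argument.

\begin{lem}[Boundedness of the postsingular set]\label{lem:bounded}
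Let $f$ be a transcendental entire or meromorphic function. If $S(f)$ is bounded and $P(f)\subset F(f)$, then $f$ is hyperbolic.
\end{lem}

\begin{proof}
Since $S(f)$ is bounded, no orbit in $F(f)$ tends to infinity; see \cite[Theorem~1]{EL} and \cite{RS}. So each singular orbit has a limit point in $P(f)\subset F(f)$, and must enter an attracting basin or a rotation domain. There are no rotation domains, as their boundaries would lie in $P(f)$ \cite[Theorem~7]{survey}. Hence the compact set $S(f)$ is attracted uniformly to finitely many cycles, and $P(f)$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocompleteness}]
The metric is admissible. By Proposition~\ref{prop:open}, the set $S(f)\cup(\C\setminus W)$ is a compact subset of $F(f)$. Let $K\subset F(f)$ be a compact set that contains it in its interior. We now adapt the pull-back argument of \cite[Section~3]{RGS}.

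Put $\eta:=\dist(K,J(f))$. The set $\{z\notin\interior K\colon\dist(z,K)\leq\eta\}$ is a compact subset of $W$. So there is $\delta>0$ such that every curve in $\C\setminus\interior K$ from $J(f)$ to $K$ has $\rho$-length at least $\delta$. Let $N$ be the set of endpoints of curves in $\C\setminus K$ that start in $J(f)$ and have $\rho$-length less than $\delta$. This is an open neighbourhood of $J(f)$, disjoint from $S(f)$.

Suppose that $f(z)\in N$, and let $\gamma$ be such a curve ending at $f(z)$. Since $\gamma$ avoids $S(f)$, it lifts to a curve $\tilde\gamma$ from $J(f)$ to $z$. Any initial piece of $\tilde\gamma$ that is contained in $W$ has length less than $\delta$, because $\lambda(\rho)\geq1$. So $\tilde\gamma$ never reaches $K$, and $z\in N$. Thus $N$ is backward invariant, and hence disjoint from $P(f)$. By Lemma~\ref{lem:bounded}, $f$ is hyperbolic.

Now let $f$ be entire, and choose $R$ with $\{|z|\geq R\}\subset W$. For $R\leq t<T$, let $L(t,T)>0$ be the infimum of the $\rho$-lengths of curves in $\{t\leq|z|\leq T\}$ that join the two boundary circles. Put $L(t):=\lim_{T\to\infty}L(t,T)$. Take $r\geq R$ and $r'$ as in Lemma~\ref{lem:annuli}, with $r'>\max(2r,M(R,f))$.

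Let $T>2r$ and $T'>\max(r',M(T,f))$, and let $\gamma$ be a curve as in the definition of $L(r',T')$, starting on the inner circle. Its initial point has a preimage in $A(r)$. All preimages of points of $\gamma$ lie in $W$, and hence are not critical. So we can lift $\gamma$ from this preimage for as long as the lift stays in $\overline{B(0,T)}$. By the choice of $T'$, the lift reaches the circle $|z|=T$. It is no longer than $\gamma$, so $L(2r,T)\leq L(r',T')$. Letting $T'$ and then $T$ tend to infinity, we find that
\[ L(2r,r')+L(r')\leq L(2r)\leq L(r'). \]
Hence $L(r')=\infty$, which means that $\rho$ is complete at infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
If $f$ is hyperbolic, then~\ref{item:weak} and~\ref{item:onJ} hold by Theorem~A. By Pick's theorem, \ref{item:back} holds for the hyperbolic metric on the components of $\C\setminus P(f)$. Conversely, \ref{item:weak} implies~\ref{item:hyp} by Theorem~\ref{thm:nocompleteness}, and~\ref{item:back} implies~\ref{item:hyp} by Proposition~\ref{prop:open} and Lemma~\ref{lem:bounded}.

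Suppose that~\ref{item:onJ} holds. By Theorem~\ref{thm:julia}, $S(f)$ is a compact subset of $F(f)$. (At this point one could appeal to a recent theorem of Ye \cite{ye} on the absence of wandering domains, but a direct argument is available.) Let $\sigma(z):=1/(1+|z|)$.

\begin{claim}
There is $n\geq1$ such that $\|\Deriv f^n\|_\sigma\geq4$ on $J(f)$.
\end{claim}

By~\eqref{eqn:EL}, there is $R$ such that $\|\Deriv f(z)\|_\sigma\geq2$ when $|f(z)|>R$. Fix $z_*\in F(f)$, and let $\eta>0$ be the distance from $J(f)$ to $S(f)\cup\{f(z_*)\}$. For $z\in J(f)$, the inverse branch on $B(f(z),\eta)$ that takes $f(z)$ to $z$ omits $z_*$. So $|f'(z)|\geq\eta/(4|z-z_*|)$ by Koebe's quarter theorem. These two estimates show that $\|\Deriv f\|_\sigma\geq\kappa$ on $J(f)$, for some $\kappa\in(0,1)$.

Put $K:=J(f)\cap\overline{B(0,R)}$. Consider an orbit segment $z,\dots,f^\ell(z)$ in $J(f)$ none of whose intermediate points lies in $K$. Then
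\begin{equation}\label{eqn:excursion}
 \|\Deriv f^\ell(z)\|_\sigma\geq\kappa\,2^{\ell-1}.
\end{equation}
On the compact set $K$, the metrics $\rho$ and $\sigma$ are comparable, and $\|\Deriv f\|_\rho\geq\lambda$ for some $\lambda>1$. So, if $\ell\geq1$ and both ends of the segment lie in $K$, then
\[ \|\Deriv f^\ell(z)\|_\rho\geq\max(\lambda,c\,2^\ell)\geq\mu^\ell, \]
where $c>0$ and $\mu\in(1,2)$ do not depend on the segment. Now divide an arbitrary orbit segment of length $n$ in $J(f)$ at its visits to $K$. Use~\eqref{eqn:excursion} for the first and last pieces, and the estimate in the metric $\rho$ for all others. We change metric at most twice, so $\|\Deriv f^n\|_\sigma\geq c'\mu^n$ on $J(f)$, with $c'>0$ independent of $n$. This proves the claim.

The set $S_n:=\bigcup_{j<n}f^j(S(f))$ is a compact subset of $F(f)$, and contains $S(f^n)$. So there is $\delta>0$ such that $B(w,2\delta(1+|w|))\cap S_n=\emptyset$ for all $w\in J(f)$. Let $\phi$ be a branch of $f^{-n}$ on such a disc, and put $z:=\phi(w)$. By Koebe's growth theorem and the claim,
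\[ |\phi(\zeta)-z|<4\delta(1+|w|)\,|\phi'(w)|\leq\delta(1+|z|)\qquad\text{when }|\zeta-w|<\delta(1+|w|). \]
Hence the open set $N:=\bigcup_{w\in J(f)}B(w,\delta(1+|w|))$ satisfies $f^{-n}(N)\subset N$. It is disjoint from $S_n$, and therefore from $P(f)$. By Lemma~\ref{lem:bounded}, $f$ is hyperbolic.
\end{proof}

\section{Metrics on backward invariant sets}\label{sec:backward}

To construct expanding metrics, we compare derivatives along arbitrary orbits with multipliers of cycles, as is done for rational maps in \cite{PRS}. We then use a weighted form of the usual series for an adapted metric.

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
If $\lambda(\rho)>0$, then $W\cap P(f)=\emptyset$ by Proposition~\ref{prop:open}. Conversely, if $W\cap P(f)=\emptyset$, then $f\colon f^{-1}(W)\to W$ is a covering, and the hyperbolic metric on the components of $W$ satisfies $\lambda(\rho)\geq1$.

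Suppose now that $W\cap P(f)=\emptyset$, and that each component of $W$ meets $J(f)$. Put $\Lambda:=\Lambda(W)$. A cycle that meets $W$ is contained in $W$, so $\lambda(\rho)\leq\Lambda$ for every $\rho$. For the opposite inequality, fix a repelling periodic point $a\in W$, and $\delta>0$ with $B(a,4\delta)\subset W$. Let $\Delta:=\overline{B(a,\delta)}$ and
\[ h_0(w):=\inf\bigl\{\Lambda^{-n}|(f^n)'(z)|\colon n\geq0,\ z\in\Delta,\ f^n(z)=w\bigr\}. \]

\begin{claim}
The function $h_0$ is locally bounded away from zero on $W$.
\end{claim}

Otherwise there are $n_k\geq0$ and $z_k\in\Delta$ such that
\[ z_k\to z_*,\qquad f^{n_k}(z_k)\to w\in W\qquad\text{and}\qquad\Lambda^{-n_k}|(f^{n_k})'(z_k)|\to0. \]
As $w$ is not a critical value of any iterate, $n_k\to\infty$. The backward orbit of $a$ is dense in $J(f)$. So there is a bounded simply connected domain $\Omega\subset W$ that contains $w$ and a point $b$ with $f^m(b)=a$ for some $m$. For large $k$, let $\phi_k$ be the branch of $f^{-n_k}$ on $\Omega$ that takes $f^{n_k}(z_k)$ to $z_k$. Let $\psi_k$ be the branch of $f^{-(n_k+m)}$ on $B(a,4\delta)$ that takes $a$ to $\phi_k(b)$.

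Both sequences omit $P(f)$, and hence are normal. Their limit functions are constant. Indeed, otherwise a subsequence of the iterates of $f$ would be bounded near a point of $J(f)$, contrary to the blowing-up property. So $\phi_k\to z_*$, and then $\psi_k\to z_*$, locally uniformly. For large $k$, the map $\psi_k$ therefore has an attracting fixed point $x_k\in B(a,2\delta)$, which is a repelling periodic point of $f$. By Koebe's distortion theorem,
\[ \Lambda^{n_k+m}\leq\frac1{|\psi_k'(x_k)|}\leq\frac{C}{|\psi_k'(a)|}=\frac{C\,|(f^m)'(b)|}{|\phi_k'(b)|}\leq C'\,|(f^{n_k})'(z_k)|, \]
with $C$ and $C'$ independent of $k$. This contradiction proves the claim.

By the claim, there is a continuous function $h\colon W\to(0,\infty)$ with
\[ h(w)\leq h_0(w)\min\bigl(1,\dist(w,\C\setminus W)\bigr). \]
Let $0<\lambda<\Lambda$. For $z\in W$ and $n\geq0$, put $q_n(z):=\lambda^nh(f^n(z))/|(f^n)'(z)|$ if $f^n(z)\in W$, and $q_n(z):=0$ otherwise. Any compact set $K\subset W$ is contained in $f^j(\Delta)$ for some $j$. By the definition of $h_0$ and the chain rule,
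\[ q_n(z)\leq C_K(\lambda/\Lambda)^n\min\bigl(1,\dist(f^n(z),\C\setminus W)\bigr)\qquad\text{for }z\in K, \]
where $C_K:=\Lambda^{-j}\max_\Delta|(f^j)'|$. So each $q_n$ is continuous, and $Q:=\sum_{n\geq0}q_n$ is continuous and positive on $W$. If $f(z)\in W$, then
\[ Q(z)=h(z)+\frac{\lambda\,Q(f(z))}{|f'(z)|}. \]
Hence the metric $\rho:=1/Q$ satisfies $\lambda(\rho)\geq\lambda$, as required.

For the final statement, necessity is clear from the above. For sufficiency, let $W$ be the union of the components of $\C\setminus P(f)$ that meet $J(f)$. Each component of $f^{-1}(W)$ avoids $P(f)$ and covers a component of $W$, so it meets $J(f)$. Thus $W$ is backward invariant, and the construction applies.
\end{proof}

\section{Expansion on the Julia set without hyperbolicity}\label{sec:example}

We perturb $(1+\cosh u)/2$ so that its critical value $1$ is replaced by a sequence of critical values that converges slowly to $1$.

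\begin{proof}[Proof of Theorem~\ref{thm:example}]
Write $u=x+iy$, and consider the entire function
\[ k(u):=\frac1u\int_0^u\frac{\sinh\zeta}{\zeta}\,d\zeta=\sum_{n\geq0}\frac{u^{2n}}{(2n+1)^2(2n)!}=\int_0^1\cosh(tu)\log\frac1t\,dt. \]
The last expression shows that $|k(u)|\leq\cosh x$ and $|k'(u)|\leq\cosh x$. The integral $\int_0^y t^{-1}\sin t\,dt$ is positive for $y>0$ and tends to $\pi/2$. So $k(iy)$ is positive and comparable to $1/(1+|y|)$. The function $uk(u)$ is bounded on the imaginary axis and has bounded derivative for $|x|\leq2$, so it is bounded in this strip. By Cauchy's estimate, there is $C>0$ such that
\begin{equation}\label{eqn:kprime}
 |k'(x+iy)|\leq C\,k(iy)\qquad\text{for }|x|\leq1.
\end{equation}
Fix $\eps\in(0,1/10)$ with $C\sqrt\eps\leq1/4$, and put
\[ G(u):=\frac{1+\cosh u}{2}-\eps k(u). \]

\begin{claim}
There is $c>0$ such that $|G'(u)|\geq c\,|G(u)|\,(1+|u|)^{-1/2}$ whenever $|G(u)|\geq1$.
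\end{claim}

For all $u$, we have $|G(u)|\leq2\cosh x$ and $|G'(u)|\geq\frac12|\sinh x|-\eps|k'(u)|$. If $|x|\geq1$, then $|\sinh x|\geq\frac34\cosh x$, and so $|G'(u)|\geq|G(u)|/8$.

Suppose that $|x|\leq1$, and put $\delta:=\eps k(iy)\in(0,\eps]$. By~\eqref{eqn:kprime}, $|\eps k(u)-\delta|\leq C\delta|x|$. Since $\cosh x\leq1+x^2$, we obtain
\[ 1\leq|G(u)|\leq\Bigl|\frac12-\eps k(u)\Bigr|+\frac{\cosh x}2\leq1-\delta+C\delta|x|+\frac{x^2}2. \]
The right-hand side is less than $1$ if $|x|<\sqrt\delta$. Hence $|x|\geq\sqrt\delta$, and
\[ |G'(u)|\geq\frac{\sqrt\delta}2-C\delta\geq\frac{\sqrt\delta}4. \]
As $\delta$ is comparable to $1/(1+|u|)$, and $|G(u)|\leq2\cosh1$, the claim follows.

The Taylor coefficients of $G$ are non-negative, and $G(0)=1-\eps$. So $G(a)=1$ for some $a>0$, and $|G|<1$ on $B(0,a)$. Choose an integer $N\geq2$ with $Nac\geq4\sqrt{1+a}$, and define
\[ f(z):=G(az^N). \]
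This function has finite order, $f(\D)\subset\D$ and $f(1)=1$. If $|f(z)|\geq1$, then $|z|\geq1$, and the claim gives
\begin{equation}\label{eqn:example}
 |f'(z)|\geq\frac{Nac}{\sqrt{1+a}}\,|z|^{N/2-1}|f(z)|\geq4|f(z)|.
\end{equation}
Since $\D\subset F(f)$, this applies at every point of $J(f)$, and yields both inequalities of the theorem. It also shows that the fixed point $1$ is repelling. Moreover, $f\in\B$ by Theorem~\ref{thm:classB}, applied to the Euclidean metric.

Finally, $G(u+2\pi in)\to(1+\cosh u)/2$ uniformly on $\D$ as $n\to\infty$. By Hurwitz's theorem, $G$ has critical points $u_n$ with $u_n-2\pi in\to0$, and then $G(u_n)\to1$. Each $G(u_n)$ is a critical value of $f$, so $1\in S(f)$.
\end{proof}

\begin{rmk}[The spherical metric]\label{rmk:zheng}
Zheng \cite[Section~2]{zheng} asked whether a meromorphic function whose iterates expand the spherical metric exponentially on the Julia set must be hyperbolic on the Riemann sphere. This would imply, in particular, that its Julia set contains no singular value.

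With $f$ as above, the function $g:=1/(2-f)$ is a counterexample. Indeed, $g(\D)\subset\D$, so $|2-f(z)|\leq1$ for $z\in J(g)$. At such points $|f(z)|\geq1$ and $|z|\geq1$, and~\eqref{eqn:example} gives
\[ |g'(z)|\,\frac{1+|z|^2}{1+|g(z)|^2}=|f'(z)|\,\frac{1+|z|^2}{1+|2-f(z)|^2}\geq4. \]
On the other hand, $1$ is both a repelling fixed point and a singular value of $g$.
\end{rmk}

\end{document}
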